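\documentclass[12pt]{extarticle}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sq}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Reconstruction of the Ihara zeta function\\ and of spanning trees with given degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cornelissen and Kool proved that the Ihara zeta function of a graph with average degree at least $4$ is determined by its edge-deleted subgraphs. We remove the hypothesis on the degree and show that the vertex-deleted subgraphs suffice: the deck of every graph with at least $3$ vertices determines $\det(xI-A+tD)$. We deduce this from a form of Kelly's lemma in which subgraphs are weighted by symmetric polynomials in the degrees. The same method shows that the deck determines the number of spanning trees, and of spanning unicyclic subgraphs, with any given degree sequence. It extends an argument of Hagos and Spier from walks to trees. Finally, we answer a question of Pouzet and Thi\'ery on the independence of the classical equations for spanning trees.
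\end{abstract}

\section{Introduction}\label{sec:introduction}

The deck of a graph $G$ is the multiset of isomorphism types of the graphs $G\setminus i$ with $i\in V(G)$. An invariant is \emph{reconstructible} if it agrees on any two graphs with the same deck. The Ulam-Kelly conjecture predicts that every invariant of graphs with at least three vertices is reconstructible, and Kelly's lemma~\cite{kelly} confirms this for counts of subgraphs that miss a vertex. Much less is known about invariants that depend on spanning subgraphs.

Our graphs are finite and simple. The graph $G$ has vertex set $[n]$ with $n\geq 3$, it has $m$ edges, and its adjacency matrix is $A$. We write $d_i$ for the degree of $i$ and $D$ for the diagonal matrix of degrees. A unicyclic graph is a connected graph with exactly one cycle. The classical results on spanning subgraphs are the following.

\begin{theorem}[Tutte~\cite{tutte}, Kocay~\cite{kocay}; see~\cite{bondy}]\label{thm:classical}
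The characteristic polynomial of $G$ is reconstructible. So are the numbers of spanning trees, of Hamiltonian paths, of Hamiltonian cycles, of spanning unicyclic subgraphs with a given cycle length, and of spanning subgraphs isomorphic to a given disconnected graph.
\end{theorem}

The Ihara zeta function of $G$ is $\zeta_G(u)\coloneqq\prod_C(1-u^{|C|})^{-1}$, where $C$ runs over the primitive closed non-backtracking tailless walks, up to cyclic shift. By a theorem of Bass~\cite{bass},
\begin{equation}\label{eq:bass}
\zeta_G(u)^{-1}=(1-u^2)^{m-n}\det\left(I-uA+u^2(D-I)\right).
\end{equation}
For regular graphs this is governed by the characteristic polynomial. In general it is not, and $\zeta_G$ distinguishes many cospectral graphs~\cite{durfee}. This leads to the following problem, in which the edge deck is the multiset of the graphs obtained by deleting one edge.

\begin{question}\label{question:zeta}
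Is the Ihara zeta function of a graph determined by its deck? Is it determined by its edge deck?
\end{question}

Greenwell~\cite{greenwell} (see also~\cite{bondy}) showed that the edge deck of a graph with at least four edges and no isolated vertices determines its deck. So the first part of Question~\ref{question:zeta} is the stronger one. The best earlier result that we know of concerns the second part.

\begin{theorem}[Cornelissen and Kool~\cite{cornelissen}]\label{thm:ck}
If $G$ has average degree at least $4$, then $\zeta_G$ is determined by the edge deck of $G$.
\end{theorem}

Our first result answers both parts of Question~\ref{question:zeta}.

\begin{theorem}\label{thm:main_theorem}
The polynomial $\Phi^G(x,t)\coloneqq\det(xI-A+tD)$ is reconstructible.
\end{theorem}

\begin{corollary}\label{cor:zeta}
The Ihara and Bartholdi zeta functions of $G$ are reconstructible, and so is the spectrum of the normalized Laplacian when $G$ has no isolated vertices. If $G$ has at least four edges and no isolated vertices, then all three are determined by the edge deck.
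\end{corollary}

The difficulty is that deleting a vertex changes the degrees of its neighbours, so the matrices attached to the cards are not principal submatrices of $xI-A+tD$. We overcome it with the next result.

\begin{theorem}\label{thm:main_theorem_2}
Let $f$ be a rational-valued graph invariant, let $2\leq k<n$, and let $p$ be a symmetric polynomial over $\Q$ in $k$ variables of degree at most $n-k$. Then
\[
\sum_{S\subseteq[n],\ |S|=k} f(G[S])\,p(d_i : i\in S)
\]
is reconstructible.
\end{theorem}

The degrees here are taken in $G$. Kelly's lemma covers polynomials of degree at most $n-k-1$. Degree $n-k$ is where spanning subgraphs enter, and it is the case that Theorem~\ref{thm:main_theorem} needs.

Our method also applies to spanning trees. In 1982 Kocay~\cite[Conj.~5.1]{kocay} conjectured that the number of spanning trees of each isomorphism type is reconstructible. Besides the paths, this is known for the trees obtained by attaching paths and stars to a common root, by work of Pouzet and Thi\'ery~\cite{pouzet}. We do not settle Kocay's conjecture, but we prove it with degree sequences in place of isomorphism types.

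\begin{theorem}\label{thm:main_theorem_3}
For every degree sequence $\mathbf d$, the following are reconstructible:
\begin{enumerate}
\item[(a)] the number of spanning trees of $G$ with degree sequence $\mathbf d$;
\item[(b)] the number of spanning unicyclic subgraphs of $G$ with degree sequence $\mathbf d$ and a given cycle length;
\item[(c)] the number of spanning subgraphs of $G$ with degree sequence $\mathbf d$, provided that the sum of $\mathbf d$ is at most $2n$.
\end{enumerate}
\end{theorem}

Part (a) contains Tutte's results on spanning trees and Hamiltonian paths. It also shows that the deck determines the number of spanning trees with a given number of leaves, the least maximum degree of a spanning tree, and whether there is a spanning tree with no vertex of degree two.

Theorems~\ref{thm:main_theorem},~\ref{thm:main_theorem_2} and~\ref{thm:main_theorem_3} build on Spier's constructive proof~\cite{spier} of a theorem of Hagos~\cite{hagos}. That proof reads off from each card the number of walks through the deleted vertex. A square root, provided by an identity of Godsil and McKay~\cite{godsil}, turns this into the number of walks that start at that vertex. Multiplying these numbers and summing over the cards then counts walks that are too long to be seen on one card. We show that the square root is one member of a family of inversions, one for each way of weighting the vertices of a tree by their degrees. We then use these inversions to deform the weights continuously.

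Our last result is independent of this method. Let $M_n$ be the matrix whose rows are indexed by the spanning forests of $K_n$ with two components, whose columns are indexed by the spanning trees of $K_n$, and whose entries record containment. Its unlabelled version $\overline M_n$ is the matrix of a classical system of equations for the spanning trees of a graph (see Section~\ref{sec:rank}). Pouzet and Thi\'ery~\cite{pouzet} asked whether these matrices have full rank, and checked this for $M_n$ up to $n=6$ and for $\overline M_n$ up to $n=19$. We have not found an answer in the literature.

\begin{theorem}\label{thm:main_theorem_4}
For every $n\geq2$, the rows of $M_n$ are linearly independent over $\Q$, and so are the rows of $\overline M_n$.
\end{theorem}

Section~\ref{sec:substitution} contains a general theorem on substitutions. We derive Theorems~\ref{thm:main_theorem_2} and~\ref{thm:main_theorem} from it in Section~\ref{sec:zeta}, and Theorem~\ref{thm:main_theorem_3} in Section~\ref{sec:trees}. Theorem~\ref{thm:main_theorem_4} is proved in Section~\ref{sec:rank}, and Section~\ref{sec:questions} discusses what remains open.

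\section{Reconstruction under substitutions}\label{sec:substitution}

In this section, invariants take values in a commutative $\Q$-algebra $R$. If $R$ is a polynomial ring, then the coefficients of a reconstructible invariant are reconstructible. We use Kelly's lemma in the following form.

\begin{lemma}[Kelly~\cite{kelly}]\label{lem:kelly}
If $f$ is a graph invariant and $k<n$, then $\sum_{|S|=k}f(G[S])$ is reconstructible. In particular, so are the number of edges and the degree sequence of $G$.
\end{lemma}

A \emph{graph series} $P$ assigns to every graph $X$ a formal power series $P^X$ over $R$ in variables $y_i$, $i\in V(X)$, subject to two conditions:
\begin{itemize}
\item every isomorphism from $X$ to $X'$ carries $P^X$ to $P^{X'}$;
\item setting $y_i=0$ in $P^X$ gives $P^{X\setminus i}$.
\end{itemize}
Thus the terms of $P^G$ that involve exactly the variables indexed by $S$ depend only on $G[S]$. We call $P$ \emph{admissible} if no $P^X$ has a term of degree $0$ or $1$. We write $y^S\coloneqq\prod_{i\in S}y_i$ and $\partial_i\coloneqq\partial/\partial y_i$, we usually drop the superscript $G$, and we define
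\[
\sq{P}\coloneqq\text{the coefficient of }y_1y_2\cdots y_n\text{ in }P^G.
\]

The first lemma is the step in which quantities read from one card are multiplied and then summed over the deck. It should be compared with the identity $\sum_i(A^k\mathbf 1)_i(A^l\mathbf 1)_i=\mathbf 1^TA^{k+l}\mathbf 1$ used in~\cite{spier}. A similar use of the cards appears in~\cite{pouzet}.

\begin{lemma}\label{lem:mechanism}
If $r\geq2$ and $P_1,\dots,P_r$ are admissible graph series, then
\[
\sq{\sum_{i\in[n]}y_i\,\partial_iP_1\cdots\partial_iP_r}
\]
is reconstructible.
\end{lemma}
\begin{proof}
Let $f_k(X)$ be the coefficient of $y^{V(X)}$ in $P_k^X$. If $i\notin T$, then the coefficient of $y^T$ in $\partial_iP_k$ is $f_k(G[T\cup\{i\}])$, and this vanishes for $T=\emptyset$. Hence the quantity in the statement is
\begin{equation}\label{eq:partitions}
\sum_{i\in[n]}\ \sum_{(T_1,\dots,T_r)}\ \prod_{k=1}^r f_k(G[T_k\cup\{i\}]),
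\end{equation}
where $(T_1,\dots,T_r)$ runs over the ordered partitions of $[n]\setminus\{i\}$ into nonempty sets. It suffices to treat the part of~\eqref{eq:partitions} in which $|T_k|=m_k$ for all $k$, where $m_1,\dots,m_r$ are fixed positive integers with sum $n-1$. Since $r\geq 2$, we have $m_k+1<n$.

Put $N_k(X)\coloneqq\sum_{|S|=m_k+1}f_k(X[S])$ and
\[
\theta_k(i)\coloneqq N_k(G)-N_k(G\setminus i)=\sum_{S\ni i,\ |S|=m_k+1}f_k(G[S]).
\]
By Lemma~\ref{lem:kelly}, $\theta_k(i)$ is determined by the deck and the card $G\setminus i$. Therefore $\sum_i\theta_1(i)\cdots\theta_r(i)$ is reconstructible.

Expand this as a sum over tuples $(i,S_1,\dots,S_r)$, and group the tuples according to $U=S_1\cup\dots\cup S_r$. The contribution of a set $U$ is an invariant of $G[U]$, so the total contribution of the sets $U\neq[n]$ is reconstructible by Lemma~\ref{lem:kelly}. If $U=[n]$, then the sets $S_k\setminus\{i\}$ cover $[n]\setminus\{i\}$ and their sizes add up to $n-1$, so they partition it. The contribution of $U=[n]$ is thus the required part of~\eqref{eq:partitions}.
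\end{proof}

Let $g\in R[[x]]$ with $g(0)=1$. We consider the substitution $z=\psi_g(y)$ given by
\begin{equation}\label{eq:psi}
z_i=y_i\,g\big((Ay)_i\big),\qquad i\in[n].
\end{equation}
It has an inverse $y=\psi_g^{-1}(z)$, since the equations
\begin{equation}\label{eq:inverse}
y_i=\frac{z_i}{g(h_i)},\qquad h\coloneqq Ay,
\end{equation}
determine $y$ degree by degree as a vector of series in $z$. In either direction, setting the $i$-th variable to zero makes the $i$-th coordinate vanish and leaves the equations for $G\setminus i$. It follows that $P\circ\psi_g$ and $P\circ\psi_g^{-1}$ are admissible graph series whenever $P$ is one. For series in the variables $z_i$, the symbols $\partial_i$ and $\sq{\cdot}$ refer to those variables.

The next result takes the place of the Godsil--McKay identity. It is a version of the classical description of the generating function of unrooted trees as a Legendre transform.

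\begin{proposition}\label{prop:gradient}
Let $Q\in R[[x]]$ satisfy $Q(0)=0$ and $Q'=1/g$, and let $y$ and $h$ be the series in $z$ defined by~\eqref{eq:inverse}. Then
\[
\mathcal T(z)\coloneqq\sum_{i\in[n]}z_iQ(h_i)-\frac12\,y^TAy
\]
is an admissible graph series, and $\partial_i\mathcal T=Q(h_i)$ for every $i$.
\end{proposition}
\begin{proof}
Setting $z_j=0$ gives $y_j=0$, removes the term $z_jQ(h_j)$, and turns the other $y_i$ and $h_i$ into those of $G\setminus j$. So $\mathcal T$ is a graph series. It is admissible because $y$ and $h$ have no constant terms. By~\eqref{eq:inverse} we have $z_jQ'(h_j)=y_j$. As $A$ is symmetric,
\[
\partial_i\mathcal T=Q(h_i)+\sum_{j\in[n]}y_j\,\partial_ih_j-y^TA\,\partial_iy=Q(h_i).\qedhere
\]
\end{proof}

\begin{example}
Take $g(x)=1/(1+x)$, so that $Q(x)=x+x^2/2$. If $Z$ is the diagonal matrix of the $z_i$, then $1+h_i=\sum_{k\geq0}\big((AZ)^k\mathbf 1\big)_i$ is the generating function of the walks starting at $i$. Proposition~\ref{prop:gradient} gives $1+h_i=\sqrt{1+2\,\partial_i\mathcal T}$, which is the counterpart of the square root in~\cite{hagos,spier}.
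\end{example}

\begin{corollary}\label{cor:inversion}
Let $h$ be as in~\eqref{eq:inverse}, and let $\varphi\in R[[x]]$ with $\varphi(0)=0$.
\begin{enumerate}
\item[(a)] If $P$ is an admissible graph series, then $\sq{\sum_iz_i\,\varphi(h_i)\,\partial_iP}$ is reconstructible.
\item[(b)] If $\varphi'(0)=0$, then $\sq{\sum_iz_i\,\varphi(h_i)}$ is reconstructible.
\end{enumerate}
\end{corollary}
\begin{proof}
Since $Q(x)=x+O(x^2)$, we can write $\varphi=\sum_{r\geq1}c_rQ^r$ with $c_r\in R$ and $c_1=\varphi'(0)$. By Proposition~\ref{prop:gradient},
\[
\varphi(h_i)=\sum_{r\geq1}c_r\,(\partial_i\mathcal T)^r .
\]
Only the terms with $r<n$ contribute to the coefficients in the statement. In both cases each term has at least two factors that are derivatives of admissible series, so Lemma~\ref{lem:mechanism} applies.
\end{proof}

We can now prove the general theorem.

\begin{theorem}\label{thm:main_general}
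Let $P$ be an admissible graph series, and let $g\in R[[x]]$ with $g(0)=1$. Then $\sq{P\circ\psi_g^{-1}}-\sq{P}$ and $\sq{P\circ\psi_g}-\sq{P}$ are reconstructible.
\end{theorem}
\begin{proof}
We work over $R[\tau]$, where $\tau$ is a new indeterminate. Put $g_\tau(x)\coloneqq g(\tau x)$ and $P_\tau\coloneqq P\circ\psi_{g_\tau}^{-1}$. Then $P_\tau$ is an admissible graph series over $R[\tau]$, with $P_0=P$ and $P_1=P\circ\psi_g^{-1}$.

Differentiate the identity $P_\tau(\psi_{g_\tau}(y))=P(y)$ with respect to $\tau$, keeping $y$ fixed. With $z=\psi_{g_\tau}(y)$ and $h=Ay$, Equation~\eqref{eq:psi} shows that the derivative of $z_i$ is $z_i\varphi(h_i)$, where
\[
\varphi(x)\coloneqq\frac{x\,g'(\tau x)}{g(\tau x)}\in R[\tau][[x]].
\]
Expressing everything in the variables $z$, we obtain
\[
\frac{\partial P_\tau}{\partial\tau}=-\sum_{i\in[n]}z_i\,\varphi(h_i)\,\partial_iP_\tau .
\]
By Corollary~\ref{cor:inversion}(a), applied to $g_\tau$, the derivative of the polynomial $\sq{P_\tau}\in R[\tau]$ is reconstructible. Integrating from $0$ to $1$ shows that $\sq{P\circ\psi_g^{-1}}-\sq{P}$ is reconstructible. The second assertion is the first one applied to $P\circ\psi_g$.
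\end{proof}

\section{The Ihara zeta function}\label{sec:zeta}

For an invariant $f$ and an integer $k$ with $2\leq k<n$, define the admissible graph series
\[
P_{f,k}\coloneqq\sum_{|S|=k}f(G[S])\,y^S .
\]
It has degree $k<n$, so $\sq{P_{f,k}}=0$.

\begin{proof}[Proof of Theorem~\ref{thm:main_theorem_2}]
By linearity, we may assume that $p$ is the monomial symmetric polynomial $m_\lambda$, where $\lambda$ is a partition with at most $k$ parts and $|\lambda|\leq n-k$. Let $g(x)=1+g_1x+g_2x^2+\cdots$ have indeterminate coefficients. The coefficient of $g_{\lambda_1}g_{\lambda_2}\cdots$ in $P_{f,k}\circ\psi_g$ is the graph series
\[
P_\lambda\coloneqq\sum_{|S|=k}f(G[S])\,y^S\,m_\lambda\big((Ay)_i : i\in S\big).
\]
By Theorem~\ref{thm:main_general}, $\sq{P_\lambda}$ is reconstructible.

The sum in the statement is the value of $P_\lambda$ at $y=\mathbf 1$, that is, the sum of all its coefficients. Group the monomials by the set $U$ of variables they involve. The sets $U\neq[n]$ have a reconstructible total contribution, by Lemma~\ref{lem:kelly}. Since $P_\lambda$ is homogeneous of degree $k+|\lambda|\leq n$, the contribution of $U=[n]$ is $\sq{P_\lambda}$.
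\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main_theorem}]
Let $A[S]$ be the adjacency matrix of $G[S]$. Expanding the determinant along the diagonal gives
\begin{equation}\label{eq:expansion}
\Phi^G(x,t)=\sum_{S\subseteq[n]}\det(-A[S])\prod_{i\notin S}(x+td_i).
\end{equation}
The term $S=\emptyset$ depends only on the degree sequence, and the terms with $|S|=1$ vanish.

Suppose that $|S|=k$ with $2\leq k<n$. Write $e_j$ and $H_j$ for the elementary and the complete homogeneous symmetric polynomials. The product in~\eqref{eq:expansion} equals $\sum_{j=0}^{n-k}x^{n-k-j}t^j\,e_j(d_i:i\notin S)$, and
\[
e_j(d_i:i\notin S)=\sum_{l=0}^j(-1)^l\,e_{j-l}(d_1,\dots,d_n)\,H_l(d_i:i\in S).
\]
The numbers $e_{j-l}(d_1,\dots,d_n)$ are reconstructible, and $H_l$ has degree $l\leq n-k$. By Theorem~\ref{thm:main_theorem_2}, the sum of the terms of~\eqref{eq:expansion} with $|S|=k$ is reconstructible.

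Only $S=[n]$ remains, so $\Phi^G(x,t)-\det(-A)$ is reconstructible. The Laplacian $D-A$ is singular, so the value of this polynomial at $(x,t)=(0,1)$ is $-\det(-A)$. Hence $\det(-A)$ is reconstructible, and therefore so is $\Phi^G(x,t)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zeta}]
Bartholdi~\cite{bartholdi} proved that the reciprocal of his zeta function, which gives weight $1-q$ to each backtrack, is
\[
(1-q^2u^2)^{m-n}\det\left(I-uA+qu^2(D-qI)\right).
\]
The determinant equals $u^n\,\Phi^G(u^{-1}-q^2u,\,qu)$, and $q=1$ gives Equation~\eqref{eq:bass}. If there are no isolated vertices, then $\det(tI-D^{-1}A)=\Phi^G(0,t)/(d_1\cdots d_n)$, and this determines the spectrum of the normalized Laplacian. The statement on edge decks follows from Greenwell's theorem.
\end{proof}

The proof of Theorem~\ref{thm:main_theorem} does not use Theorem~\ref{thm:classical}, so the case $t=0$ reproves Tutte's theorem on the characteristic polynomial. Conversely, the particular products in~\eqref{eq:expansion} can also be handled with Theorem~\ref{thm:classical}, by letting each vertex outside $S$ choose a neighbour, as in Forman's version of the matrix-tree theorem~\cite{forman}. We have not found this observation in the literature, and we know of no such route to Theorems~\ref{thm:main_theorem_2} and~\ref{thm:main_theorem_3}.

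\section{Spanning trees with given degrees}\label{sec:trees}

Let $a_2,a_3,\dots$ and $b_1,b_2,\dots$ be indeterminates, put $a_1=b_0=1$, and define
\[
\alpha(x)\coloneqq\sum_{k\geq0}a_{k+1}\frac{x^k}{k!},\qquad
\beta(x)\coloneqq\sum_{k\geq0}b_k\frac{x^k}{k!}.
\]
In this section, $y$ and $h$ are the series in $z$ given by~\eqref{eq:inverse} with $g=1/\alpha$, so that $y_i=z_i\,\alpha(h_i)$. Congruences are modulo the ideal generated by $z_1^2,\dots,z_n^2$. We first identify what these series count.

\begin{lemma}\label{lem:trees}
For every $i\in[n]$ and $k\geq0$,
\[
z_i\,\frac{h_i^k}{k!}\equiv\sum_{T}z^{V(T)}\prod_{v\in V(T)\setminus\{i\}}a_{\deg_T(v)},
\]
where $T$ runs over the subtrees of $G$ that contain $i$ and have $\deg_T(i)=k$.
\end{lemma}
\begin{proof}
We prove the congruence in each total degree by induction, for all $i$ and $k$ at once. The case $k=0$ is clear. Since $z_j$ divides $y_j$, we have $y_j^2\equiv0$, and so
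\begin{equation}\label{eq:neighbours}
z_i\,\frac{h_i^k}{k!}\equiv\sum_{\{j_1,\dots,j_k\}}z_i\,y_{j_1}\cdots y_{j_k},
\end{equation}
where the sum is over the sets of $k$ neighbours of $i$. Now $y_j=\sum_{l\geq 0}a_{l+1}z_jh_j^l/l!$, and only its terms of smaller degree are needed. By induction, these enumerate the subtrees rooted at $j$, with weight $a_{c+1}$ for each vertex that has $c$ children.

A product in~\eqref{eq:neighbours} is square-free exactly when the $k$ rooted subtrees are disjoint and avoid $i$. Joining their roots to $i$ produces each subtree $T$ with $\deg_T(i)=k$ once. A vertex $v\neq i$ with $c$ children has degree $c+1$ in $T$, so the weights agree.
\end{proof}

For $S\subseteq[n]$, an \emph{$S$-forest} is a spanning forest of $G$ in which every component contains exactly one vertex of $S$.

\begin{proposition}\label{prop:forests}
For every invariant $f$ and every $k$ with $2\leq k<n$, the polynomial
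\[
\sum_{|S|=k}f(G[S])\sum_{F}\ \prod_{v\in S}b_{\deg_F(v)}\prod_{v\notin S}a_{\deg_F(v)}
\]
is reconstructible, where $F$ runs over the $S$-forests.
\end{proposition}
\begin{proof}
Let $P\coloneqq P_{f,k}\circ\psi_{\beta/\alpha}\circ\psi_{1/\alpha}^{-1}$. Since $\sq{P_{f,k}}=0$, two applications of Theorem~\ref{thm:main_general} show that $\sq{P}$ is reconstructible. The $i$-th coordinate of $\psi_{\beta/\alpha}(y)$ is $y_i\,\beta(h_i)/\alpha(h_i)=z_i\,\beta(h_i)$. Therefore
\[
P=\sum_{|S|=k}f(G[S])\prod_{i\in S}z_i\,\beta(h_i).
\]
By Lemma~\ref{lem:trees}, the coefficient of $z_1\cdots z_n$ in the product counts the ways of partitioning $[n]$ into subtrees, one through each vertex of $S$, with the weights in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main_theorem_3}]
For a spanning tree $T$, let $n_k(T)$ be its number of vertices of degree $k$. If $k\geq2$, then Corollary~\ref{cor:inversion}(b) applies to $\varphi(x)=a_kx^k/k!$. Together with Lemma~\ref{lem:trees}, it shows that
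\[
\sq{\sum_{i\in[n]}z_i\,\varphi(h_i)}=\sum_Tn_k(T)\prod_{j\geq2}a_j^{\,n_j(T)}
\]
is reconstructible, where $T$ runs over the spanning trees of $G$. Given $n$, the monomial $\prod_{j\geq2}a_j^{n_j(T)}$ determines the degree sequence of $T$. Since $n\geq3$, the degree sequence $\mathbf d$ of a spanning tree has some entry $k\geq2$. For this $k$, the coefficient of the monomial of $\mathbf d$ is the number of spanning trees with degree sequence $\mathbf d$, times the multiplicity of $k$ in $\mathbf d$. This proves (a).

For (b), let $k$ be the length of the cycle. If $k=n$, we are counting Hamiltonian cycles, and Theorem~\ref{thm:classical} applies. If $3\leq k<n$, let $f(X)$ be the number of Hamiltonian cycles of $X$. A spanning unicyclic subgraph with a cycle of length $k$ consists of a $k$-set $S$, a Hamiltonian cycle of $G[S]$, and an $S$-forest $F$. Its degrees are $\deg_F(v)+2$ for $v\in S$ and $\deg_F(v)$ for $v\notin S$. They are determined by $n$, $k$ and the corresponding monomial in Proposition~\ref{prop:forests}, so (b) follows.

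For (c), note that a spanning subgraph with at most $n$ edges is a tree, unicyclic, or disconnected. These cases are covered by (a), (b) and Theorem~\ref{thm:classical}.
\end{proof}

\section{Independence of the classical equations}\label{sec:rank}

Write $s(X,G)$ for the number of subgraphs of $G$ isomorphic to $X$. For a forest $F$ with $n$ vertices and two components, and a tree $T$ with $n$ vertices, the entry $\overline M_n(F,T)$ is the number of edges $e$ of $T$ with $T-e\cong F$. There are $(m-n+2)\,s(F,G)$ ways to choose a copy of $F$ in $G$ and one further edge. The result is either a spanning tree or a disconnected spanning subgraph. By Theorem~\ref{thm:classical}, the sum $\sum_T\overline M_n(F,T)\,s(T,G)$ is therefore reconstructible for each $F$. Theorem~\ref{thm:main_theorem_4} says that these equations are linearly independent.

\begin{proof}[Proof of Theorem~\ref{thm:main_theorem_4}]
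Let $c$ be a rational function on the two-component spanning forests of $K_n$, in the sense that its values lie in $\Q$, and suppose that
\begin{equation}\label{eq:kernel}
\sum_{e\in E(T)}c(T-e)=0\quad\text{for every spanning tree $T$ of }K_n.
\end{equation}
We show that $c=0$. This is the claim for $M_n$, and the claim for $\overline M_n$ is the case in which $c$ is invariant under isomorphism. We use induction on $n$, the case $n=2$ being clear.

Let $n\geq3$, and let $\ell,u,v$ be distinct vertices. For a two-component spanning forest $F$ of $K_n\setminus\ell$, put $c'(F)\coloneqq c(F+\ell u)-c(F+\ell v)$. Given a spanning tree $T$ of $K_n\setminus\ell$, subtract the equations~\eqref{eq:kernel} for $T+\ell u$ and $T+\ell v$. The terms in which $\ell$ is isolated cancel, so $c'$ satisfies~\eqref{eq:kernel} on $K_n\setminus\ell$. By induction, $c'=0$. In other words, $c$ does not change when a leaf is detached and attached to any other vertex.

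Fix a vertex $r$. In any two-component forest, we can move the leaves other than $r$ to $r$ until all of them are adjacent to $r$. The result is a forest $F_w$ consisting of a star with centre $r$ and an isolated vertex $w$. If $w'\notin\{r,w\}$, then moving $w'$ to $w$ and then $w$ to $r$ turns $F_w$ into $F_{w'}$. Hence $c$ is constant, and~\eqref{eq:kernel} gives $c=0$.
\end{proof}

\section{Motivation and questions}\label{sec:questions}

The deck tells us how many copies of a small graph pass through each deleted vertex, but not which vertex of the copy is the deleted one. Gon\c{c}alves and Thatte~\cite{goncalves} showed, using pseudo-similar vertices, that such rooted counts cannot in general be assigned to the cards. The arguments in~\cite{hagos,spier} succeed because rooted walks are an exception. Our motivation was to find further exceptions, and Proposition~\ref{prop:gradient} provides one for every weighting of trees by degrees.

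The proposition uses a single equation, $\partial_i\mathcal T=Q(h_i)$, to recover a single unknown $h_i$. A weighting that separates all isomorphism types of trees would involve several unknowns at each vertex, and this is where our approach stops short of Kocay's conjecture. For subgraphs with more than $n$ edges, a natural next case is the following.

\begin{question}
Is the number of $3$-regular spanning subgraphs of a graph reconstructible?
\end{question}

Theorem~\ref{thm:main_theorem_2} treats all vertices of $S$ alike. If one could weight a single prescribed vertex of $G[S]$ by its degree, then the case $k=n-1$ would locate the neighbour of a deleted leaf. This would prove the Ulam-Kelly conjecture for graphs with a vertex of degree one, which to our knowledge is open.

Finally, our proofs use the cards themselves and not only their zeta functions, and we make no claim about efficiency. In particular, we do not answer the following analogue of the polynomial reconstruction problem, apart from noting that trees and cycles must be excluded.

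\begin{question}[Cornelissen and Kool~\cite{cornelissen}]
Is $\zeta_G$ determined by the multiset of the zeta functions of the edge-deleted subgraphs of $G$?
\end{question}

\end{document}
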